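\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title{Forbidden Intersections of Matrices Near the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of matrices over $\F_q$ is \emph{$(t-1)$-intersection-free} if no difference of two members has a kernel of dimension exactly $t-1$. Kelman, Lindzey, and Sheinfeld proved that the largest such families in $\GL(n,q)$ are the $t$-umvirates and their duals when $n\ge Ct$, for a large unspecified constant $C$. Their constructions left open whether every $C>2$ would do.

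We show that every $C>2+\sqrt2$ works, for large $n$ and all $q$, and that no $C<3$ does: the conclusion is false whenever $n\ge 7$ and $(n+2)/3\le t\le n-2$. The critical ratio $t/n$ therefore lies between $0.292$ and $1/3$. The proof is mainly combinatorial and uses no hypercontractivity once $t\ge200$.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} says that, for large $n$, a largest family of $k$-subsets of $[n]$ with all pairwise intersections of size at least $t$ consists of the sets containing $t$ given points. Ahlswede and Khachatrian~\cite{AK} found the optimum for all parameters. The Erd\H{o}s--S\'os problem asks what happens if only the intersection size $t-1$ is excluded. Frankl and F\"uredi~\cite{FF} showed that the answer is unchanged when $k\ge 2t$ and $n$ is large, and that it changes when $k$ is smaller. We study the corresponding threshold for matrices.

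\subsection{Intersection Problems for Matrices}

Call $\cF\subseteq\F_q^{n\times n}$ \emph{$(t-1)$-intersection-free} if $\dim\ker(A-B)\ne t-1$ for all $A,B\in\cF$. The basic example is a \emph{$t$-umvirate}, the set of all matrices with a prescribed restriction to a given $t$-dimensional subspace. Transposing gives a \emph{dual $t$-umvirate}. The (dual) $t$-umvirates of $\GL(n,q)$ are the nonempty intersections of these sets with $\GL(n,q)$. Ellis, Kindler, and Lifshitz proved the following.

\begin{thm}[{\cite[Theorem 1]{EKL}}]\label{thm:EKL}
For every $t$ there is $n_0(t)$ such that, for all $n\ge n_0(t)$ and all prime powers $q$, every $(t-1)$-intersection-free $\cF\subseteq\GL(n,q)$ satisfies
\begin{equation}\label{eq:bound}
|\cF|\le\prod_{i=1}^{n-t}(q^n-q^{i+t-1}),
\end{equation}
with equality only if $\cF$ is a $t$-umvirate or a dual $t$-umvirate.
\end{thm}

Independently, Ernst and Schmidt~\cite{ES} obtained~\eqref{eq:bound} for $t$-intersecting families. Kelman, Lindzey, and Sheinfeld~\cite{KLS} then extended Theorem~\ref{thm:EKL} to all $n\ge Ct$, where $C$ is a large unspecified constant. They also constructed families that beat the umvirates for $t>n/2$. As far as we know, these are the best previous results in each direction. We improve both.

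\begin{thm}[Main Result]\label{thm:main}
For every $\varepsilon>0$ there is $n_0$ such that the following holds for all prime powers $q$ and all $n,t$ with $n\ge n_0$ and
\[
n\ge(2+\sqrt2+\varepsilon)\,t .
\]
Every $(t-1)$-intersection-free $\cF\subseteq\GL(n,q)$ satisfies~\eqref{eq:bound}, with equality if and only if $\cF$ is a $t$-umvirate or a dual $t$-umvirate.
\end{thm}

\begin{thm}\label{thm:counter}
Let $n\ge7$ and $(n+2)/3\le t\le n-2$. For every prime power $q$, some $(t-1)$-intersection-free family in $\GL(n,q)$ violates~\eqref{eq:bound}.
\end{thm}

Thus the threshold is not at $t=n/2$, and for large $n$ the best constant $C$ lies between $3$ and $2+\sqrt2<3.415$. We conjecture that Theorem~\ref{thm:counter} is sharp, that is, that the conclusion of Theorem~\ref{thm:main} holds for large $n$ whenever $n\ge3t-1$. We have not been able to prove this.

\subsection{The Stability Result and a Proof Sketch}

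We deduce Theorem~\ref{thm:main} from a statement about the full matrix space.

\begin{thm}[Stability]\label{thm:stab}
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that the following holds for all $q$, $n\ge n_0$ and $t\ge200$ with $n\ge(2+\sqrt2+\varepsilon)t$. If $\cF\subseteq\F_q^{n\times n}$ is $(t-1)$-intersection-free and $|\cF|\ge q^{n(n-t)-100}$, then some $t$-umvirate or dual $t$-umvirate $\cU$ satisfies
\[
|\cF\setminus\cU|\le q^{-\delta n^2}|\cF|.
\]
\end{thm}

Put $r=n-t+1$, so that the hypothesis forbids differences of rank $r$. The proof has three steps.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item \emph{(Trading Rank for Density.)} We repeatedly replace $\cF$ by a denser family of smaller matrices with a smaller forbidden rank. Since density cannot exceed $1$, this bounds $|\cF|$ up to a factor $q^{o(n^2)}$.
\item \emph{(Long Lines.)} We show that a family of nearly extremal size has many rank-one differences. Otherwise the same reductions lead to a family contradicting Step~1.
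\item \emph{(Finding the Umvirate.)} Rank-one differences let us raise the rank of a difference one unit at a time. This produces an umvirate in which $\cF$ is dense, and shows that the rest of $\cF$ is far from this dense part. An eigenvalue argument finishes the proof.
\end{enumerate}

\section{Related Work}

\subsection{Recent Results on Forbidden Intersection Problems}

The spread approximation method~\cite{KZ} has led to exact results for sets and permutations. Forbidden intersections of integer sequences are studied in~\cite{INST}, and the structure of large $t$-intersecting families of subspaces in~\cite{IK}.

Our tools are closer to older work. Carrying an interval of forbidden values, which is either widened or exchanged for density, is an idea of Frankl and R\"odl~\cite{FR}. The thick subspaces below play the role of the kernels of delta-systems in~\cite{FF}. We also use a weak form of the Frankl--Graham bound~\cite{FG}, proved in the manner of~\cite{ABS}, and exterior algebra as in~\cite{Lov}. Bounding the sizes of distant sets with a polynomial in an adjacency operator is a standard technique; see~\cite{CFM}.

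\subsection{Comparison with~\cite{KLS}}

The proof in~\cite{KLS} rests on global hypercontractivity and on an induction over \emph{pairs} of families $\cF,\cG$ with $\dim\ker(A-B)\ne t-1$ for all $A\in\cF$ and $B\in\cG$. Their product bound for such pairs fails already for $t\ge(2-\sqrt3+\varepsilon)n$; see Section~\ref{sec:constr}. As $2-\sqrt3<0.268$, it is not available throughout our range, so all our reductions keep a single family. Lemma~\ref{lem:contract} is a one-family counterpart of the quotient step in~\cite{KLS}. Like~\cite{EKL,KLS}, we view $\GL(n,q)$ as a dense subset of the matrix space and finish by bootstrapping a stability theorem. We use no result of~\cite{KLS}, and we use Theorem~\ref{thm:EKL} only for $t<200$.

\section{Preliminaries}

\subsection{Cost, Fibers and Restrictions}

Logarithms are to base $q$, and implied constants never depend on $q$. Let $V=\F_q^n$ and $W=\F_q^m$, and identify $\LL(V,W)$ with $\F_q^{m\times n}$. Write $\col X\le W$ and $\row X\le V^*$ for the column and row spaces of $X$. If $\row X\cap\row Y=0$, then $\ker X+\ker Y=V$, and hence
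\begin{equation}\label{eq:join}
\col(X\pm Y)=\col X+\col Y .
\end{equation}

A family $\cF\subseteq\LL(V,W)$ \emph{avoids} a set $J$ of positive integers if $\rank(A-B)\notin J$ for all $A,B\in\cF$. The \emph{cost} of a nonempty family is
\[
c(\cF)=mn-\log|\cF|\ge0 .
\]
So a $t$-umvirate in $\F_q^{n\times n}$ avoids $n-t+1$ and has cost $nt$.

For $\Phi\le W$, let $\pi_\Phi$ be the quotient map $W\to W/\Phi$. A \emph{$\Phi$-fiber} is a coset of $\LL(V,\Phi)$. When $\dim\Phi=1$ we call it a \emph{line} with \emph{direction} $\Phi$; a line has $q^n$ points.

Given $U\le V$ and $W'\le W$, keep the members of $\cF$ in the most popular coset of $\LL(V/U,W')$ and translate them into $\LL(V/U,W')$. This \emph{restriction} does not increase the cost and preserves ranks of differences.

We use $\prod_{i\ge1}(1-q^{-i})>0.288$ freely. In particular, a $d$-space has at most $4q^{e(d-e)}$ subspaces of dimension $e$. The next lemma is proved in Appendix~\ref{app}.

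\begin{lem}\label{lem:random}
Let $D$ be a uniformly random $d$-dimensional subspace of $W$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim\Phi=e$, then $\Pr[\Phi\le D]\le q^{-e(m-d)}$.
\item For every $I\le W$, we have $\Pr[D\cap I\ne0]\le q^{d+\dim I-m}$.
\item If $\dim I,\dim I'\le m-d$, then $\Pr[D\cap I=D\cap I'=0]\ge1/16$.
\end{enumerate}
\end{lem}

\subsection{Thick Subspaces and Circuits}

For the rest of this section, $K\ge2$ is a fixed integer, $m\le2n$, and $n$ is large in terms of $K$. Implied constants may depend on $K$.

\begin{definition}
Let $A\in\cF$ and $0\ne\Phi\le W$.
\begin{itemize}
\item $\Phi$ is \emph{thick at $A$} if there are at least $\sqrt n$ members $B\in\cF$ with $\col(B-A)=\Phi$ such that the sum of the spaces $\row(B-A)$ is direct.
\item $\Phi$ is a \emph{circuit at $A$} if it is minimal among the spaces $\col(B-A)$ with $B\in\cF\setminus\{A\}$. A circuit is \emph{bad} if it has dimension greater than $K$ or is not thick at $A$.
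\item $A$ is \emph{$(e,k)$-free} if for every $I\le W$ with $\dim I\le k$, some $e$-dimensional subspace that is thick at $A$ meets $I$ trivially.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:thick}
Let $\dim\Phi=e$, and let $P\subseteq\cF$ lie in the $\Phi$-fiber of $A\in\cF$. Suppose that, for every hyperplane $\Phi'$ of $\Phi$, every $\Phi'$-fiber contains at most $M$ points of $P$. If $|P|>Mq^{e(\sqrt n+1)}$, then $\Phi$ is thick at $A$.
\end{lem}

\begin{proof}
Choose the required members greedily. While fewer than $\sqrt n$ have been chosen, the sum $R$ of their row spaces has at most $q^{e\sqrt n}$ elements. For each nonzero $y\in\Phi^*$ and each $\phi\in R$, at most $M$ points $B\in P$ satisfy $y\circ(B-A)=\phi$. So some $B\in P$ satisfies none of these equations. Then $\col(B-A)=\Phi$ and $\row(B-A)\cap R=0$.
\end{proof}

\subsection{Two Reductions}

The first reduction creates new forbidden ranks at almost no cost.

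\begin{lem}[Shift]\label{lem:shift}
Let $\cF$ avoid $J$, let $e\le K$ with $e<\min J$, and suppose a proportion at least $\beta>0$ of $\cF$ is $(e,k)$-free. Then there is an $e$-dimensional $U\le V$ and a restriction of a subfamily of $\cF$ to $\LL(V/U,W)$ that has cost at most $c(\cF)+\log(2/\beta)$ and avoids
\[
J\cup\{j-e: j\in J,\ j-e\le k\}.
\]
If each $A\in\cF$ is assigned a subspace $H^*(A)\le V^*$ of dimension at least $n/2$, we may also require $\dim(H^*(A)\cap U^\perp)=\dim H^*(A)-e$ for each retained $A$.
\end{lem}

\begin{proof}
Let $U$ be spanned by $e$ independent uniform vectors, and fix an $(e,k)$-free $A$. Choose thick $e$-spaces $\Phi_1,\dots,\Phi_p$ at $A$ whose Pl\"ucker vectors form a basis for the span, in $\bigwedge^eW$, of the Pl\"ucker vectors of all thick $e$-spaces at $A$. Then $p\le m^e$. The condition $\Phi\cap I=0$ says that $\Phi\wedge I\ne0$. So if some thick $e$-space meets $I$ trivially, then some $\Phi_i$ does.

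Consider the differences $X$ witnessing the thickness of $\Phi_i$. Their row spaces are independent, so the events $XU=\Phi_i$ are independent, and each has probability greater than $1/4$. Hence the following holds with probability at least $1-m^e(3/4)^{\sqrt n}=1-o(1)$:
\begin{quote}
for every $I$ with $\dim I\le k$ there is $A'\in\cF$ such that $X=A'-A$ has rank $e$, $XU=\col X$, and $\col X\cap I=0$.
\end{quote}
The condition on $H^*(A)$ also holds with probability $1-o(1)$. Fix $U$ for which at least $\beta|\cF|/2$ members qualify, and restrict this subfamily.

Suppose two retained members have $\rank(A-B)=j-e\le k$ with $j\in J$. Take $A'$ and $X$ as above for $I=\col(A-B)$. We have $\row(A-B)\le U^\perp$ and $\row X\cap U^\perp=0$. By~\eqref{eq:join}, $\rank(A'-B)=j$, a contradiction.
\end{proof}

The second reduction lowers the forbidden ranks and gains density.

\begin{lem}[Contraction]\label{lem:contract}
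Let $\cF$ avoid $J$, and let $\dim\Phi=e<\min J$. Suppose, for some real $d$ and $x$, that at least $q^{-e(d-e)-x}|\cF|$ of the $\Phi$-fibers contain a pair $A,A'\in\cF$ with $\col(A'-A)=\Phi$. Then some family of $(m-e)\times(n-e)$ matrices avoids $J-e$ and has cost at most $c(\cF)-e(n-d)+x+2$.
\end{lem}

\begin{proof}
Choose one pair $(A,A')$ in each such fiber. By averaging, some $e$-dimensional $U\le V$ satisfies $(A'-A)U=\Phi$ for at least a quarter of the pairs. Among these, keep the pairs with the most popular value of $A|_U$, which is a proportion of at least $q^{-me}$. Fix a kept pair $(A_0,A_0')$. The maps $\pi_\Phi(A-A_0)\in\LL(V/U,W/\Phi)$ are distinct, and they form a family of cost at most
\[
(m-e)(n-e)+me+2+e(d-e)+x-\log|\cF|=c(\cF)-e(n-d)+x+2 .
\]
If $(A,A')$ and $(B,B')$ are kept, then $(A'-B)U=\Phi$. Therefore
\[
\rank(A'-B)=e+\rank\pi_\Phi(A'-B)=e+\rank\pi_\Phi(A-B),
\]
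and the new family avoids $J-e$.
\end{proof}

\begin{cor}\label{cor:bad}
Let $\cF$ avoid $J$, and let $d<\min J$. Choose $A\in\cF$ and a $d$-dimensional $D\le W$ independently and uniformly. Suppose $D$ contains a bad circuit at $A$ with probability at least $1/100$. Then, for some $1\le e\le d$, some family of $(m-e)\times(n-e)$ matrices avoids $J-e$ and has cost at most
\[
c(\cF)-e(n-d)+n\cdot\mathbf 1_{e>K}+O(\sqrt n).
\]
\end{cor}

\begin{proof}
Fix $D$ such that at least $|\cF|/100$ members have a bad circuit in $D$. By the pigeonhole principle, some $\Phi\le D$, of dimension $e$ say, is a bad circuit at all points of a set $P$ with $|P|\ge q^{-e(d-e)}|\cF|/(400d)$.

By minimality, distinct points of $P$ never share a $\Phi'$-fiber when $\Phi'$ is a hyperplane of $\Phi$. So each $\Phi$-fiber contains at most $q^n$ points of $P$. If $e\le K$, then $\Phi$ is not thick at these points, and Lemma~\ref{lem:thick} improves the bound to $q^{e(\sqrt n+1)}$. Every $\Phi$-fiber meeting $P$ contains a pair as in Lemma~\ref{lem:contract}, and that lemma gives the result.
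\end{proof}

\section{Step 1: Trading Rank for Density}

For $s>0$ and $r\ge0$, define
\[
\psi_s(r)=rs+\frac{r^3}{4(r+s)},\qquad \varphi_s(r)=\min\{s(r+s),\,\psi_s(r)\}.
\]
Note that $\varphi_s(r)\le(r+s)\min\{r,s\}$. With $\rho=r/(r+s)$, we have
\[
\psi_s'(r)=s+\tfrac r4\rho(3-\rho),\qquad r+s-\frac{\psi_s(r)}{r+s}=s+\tfrac r4\rho(4-\rho).
\]
In particular, $\psi_s'$ is increasing and lies between $s$ and $s+r/2$. So for $f\in\{\psi_s,\varphi_s\}$ and $0\le e\le r$,
\begin{equation}\label{eq:slope}
f(r)-f(r-e)\le e\cdot\min\Big\{s+\frac r2,\ r+s-\frac{\psi_s(r)}{r+s}\Big\}.
\end{equation}
This section proves the following bound.

\begin{prop}\label{prop:step1}
Let $\epsilon>0$, let $N$ be large in terms of $\epsilon$, and let $0<s<N$. Every nonempty $\cF\subseteq\F_q^{N\times N}$ avoiding $N-s$ has $c(\cF)\ge\varphi_s(N-s)-\epsilon N^2$.
\end{prop}

We need two lemmas. The first says that $\cF$ has a large projection on at least one side.

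\begin{lem}\label{lem:project}
Let $\cF\subseteq\F_q^{m\times n}$ be nonempty and avoid $r$, where $m,n\ge r+3$. After transposing if necessary, there is a direction $\Phi$ with $|\pi_\Phi\cF|\ge q^{-r/2}|\cF|/(4r)$.
\end{lem}

\begin{proof}
Suppose not. Choose a uniformly random linearly independent tuple $w_1,\dots,w_i\in W$, where $i=\lfloor r/2\rfloor$, and let $D$ be its span. Repeatedly delete the remaining points of any line in one of these directions that has at most $q^{r/2}$ points left. Each line is emptied at most once, so fewer than $|\cF|/4$ points are deleted.

From a surviving point $A$, move to surviving points along lines in the directions $w_1,\dots,w_i$ in turn. Each line offers more than $q^{r/2}$ choices, so we can take the row space of each move outside the span of the previous ones. We reach $B\in\cF$ with $\col(B-A)=D$. In the same way, for an independent random $D'\le V^*$ of dimension $\lceil r/2\rceil$, at least three quarters of the points $A$ have a point $B'\in\cF$ with $\row(B'-A)=D'$.

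Let $A$ be uniform in $\cF$. Given $A$, the choice of $B$ is independent of $D'$, and that of $B'$ is independent of $D$. By Lemma~\ref{lem:random}(ii), the events $D\cap\col(B'-A)\ne0$ and $D'\cap\row(B-A)\ne0$ each have probability at most $1/8$. So with positive probability $B$ and $B'$ both exist and neither event occurs. Then $\rank(B-B')=r$ by~\eqref{eq:join}, a contradiction.
\end{proof}

The second is a weak form of the theorem of Frankl and Graham~\cite{FG}. Its proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:FG}
If the intersections of distinct members of a family of $e$-dimensional subspaces of $\F_q^m$ have at most $\ell$ different dimensions, then the family has at most $q^{m\ell}$ members.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:step1}]
Suppose the bound fails. Then $s\ge\epsilon N$. Put $K=\max\{2,\lceil4/\epsilon\rceil\}$; implied constants may depend on $\epsilon$.

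A \emph{state} is a nonempty family $\cG$ of $m\times n$ matrices avoiding an interval $[r,r+L]$, where
\[
m=r+s+a,\qquad n=r+s+b,
\]
and either $L<K$ and $a=b=0$, or $L=K+a+b$ and $0\le a,b\le K$. Its \emph{margin} is
\[
\Delta=\varphi_s(r+L)-c(\cG).
\]
The family $\cF$ is a state with $L=0$ and $\Delta>\epsilon N^2$. We show that from any state with $\Delta\ge\epsilon N^2/2$ we can move to a state with smaller $m+n$. We also show that any sequence of these moves lowers $\Delta$ by at most $N^2/K+O(N^{3/2})<\epsilon N^2/2$ in total. The process therefore never stops, which is absurd.

So let $\Delta\ge\epsilon N^2/2$. Transpose if necessary, exchanging $a$ and $b$, so that Lemma~\ref{lem:project} gives a direction $\Phi$. Put $d=\lceil c(\cG)/n\rceil+1$. The bound on $\Delta$ gives
\begin{equation}\label{eq:d}
d\le\frac{\varphi_s(r+L)}{n}-\frac{\epsilon N}{2}+2\le\min\{r,s\}-\frac{\epsilon N}{3}.
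\end{equation}

\smallskip
\emph{Move 1: projection.} If $a\ge1$, replace $\cG$ by $\pi_\Phi\cG$. Projection lowers each rank by $0$ or $1$, so the new family avoids $[r,r+L-1]$. Thus $m$, $a$ and $L$ all drop by one. The cost drops by at least $n-r/2-\log(4r)$. By~\eqref{eq:slope}, $\Delta$ drops by $O(\log N)$ at most.

\smallskip
From now on assume $a=0$. Choose $\cG_1\subseteq\cG$ with $c(\cG_1)\le c(\cG)+2K$ such that the set
\[
\Sigma=\{\rank(A-B):B\in\cG\}\cap[0,2K]
\]
is the same for all $A\in\cG_1$.

\smallskip
\emph{Move 2: widening.} Suppose $L<K$ and $\Sigma$ contains consecutive integers $k,k+1$. For each $A\in\cG_1$, fix differences $X,X'\in\cG-A$ of ranks $k$ and $k+1$. By Lemma~\ref{lem:random}(iii), there are subspaces $U^\perp\le V^*$ and $W'\le W$, both of codimension $k+1$, with the following property. For at least $|\cG_1|/256$ points $A$, the space $U^\perp$ meets $\row X$ and $\row X'$ trivially, and $W'$ meets $\col X$ and $\col X'$ trivially.

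Restrict the family of these points to $\LL(V/U,W')$. If the restriction has a difference of rank $j$, then by~\eqref{eq:join} the family $\cG$ has differences of ranks $j+k$ and $j+k+1$. So the restriction avoids $[r-k-1,r+L-k]$, and it is a state with $L$ increased by one. This move lowers $\Delta$ by $O(N)$ and occurs at most $K$ times.

\smallskip
\emph{Move 3: contraction.} If the hypothesis of Corollary~\ref{cor:bad} holds for $\cG_1$ and $d$, pass to the family it provides. Then $m,n,r$ drop by $e$, and $a,b,L$ are unchanged. By~\eqref{eq:slope} and~\eqref{eq:d},
\[
\varphi_s(r+L)-\varphi_s(r+L-e)\le e\,(n-d+O(1)).
\]
So $\Delta$ drops by at most $N\cdot\mathbf 1_{e>K}+O(e+\sqrt N)$. The values of $e$ in all contractions sum to at most $N$, so at most $N/K$ contractions have $e>K$.

\smallskip
\emph{Move 4: shift.} Suppose Moves 2 and 3 are unavailable. Thickness and circuits now refer to $\cG_1$. For any $d$-space $D$, the number of $D$-fibers is $q^{(m-d)n}\le q^{2K-n}|\cG_1|$. So almost every $A\in\cG_1$ shares its $D$-fiber with another member, and then $D$ contains a circuit at $A$. With probability at least $1/2$ over $A$ and $D$, the space $D$ therefore contains a circuit that is not bad. Hence there is $e\le K$ such that a proportion at least $1/(4K)$ of the points $A\in\cG_1$ satisfy
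\begin{equation}\label{eq:many}
\Pr_D[D\text{ contains an $e$-space that is thick at }A]\ge\frac1{4K}.
\end{equation}

We claim that $L\ge K$. Fix $A$ satisfying~\eqref{eq:many}. By Lemma~\ref{lem:random}(i) and~\eqref{eq:d}, the number of thick $e$-spaces at $A$ is at least $q^{e(m-d)}/(4K)>q^{em/2}$. Let $\Phi_1,\Phi_2$ be two of them, possibly equal, and choose $B\in\cG_1$ with $\col(B-A)=\Phi_1$. At most $e$ of the independent row spaces witnessing the thickness of $\Phi_2$ meet $\row(B-A)$ nontrivially. By~\eqref{eq:join}, there is $B'\in\cG_1$ with $\col(B-B')=\Phi_1+\Phi_2$. Thus $\dim(\Phi_1+\Phi_2)\in\Sigma$, and in particular $e\in\Sigma$.

If $L<K$, then $\Sigma$ has no two consecutive elements, so it has at most $e/2$ elements in $(e,2e]$. Lemma~\ref{lem:FG} then allows at most $q^{em/2}$ thick $e$-spaces at $A$. This contradiction proves the claim.

By Lemma~\ref{lem:random}(ii) and~\eqref{eq:d}, a random $D$ meets a given subspace of dimension at most $r-1$ nontrivially with probability less than $1/(4K)$. So every point satisfying~\eqref{eq:many} is $(e,r-1)$-free. Since $L\ge e$, Lemma~\ref{lem:shift} gives a family of $m\times(n-e)$ matrices avoiding $[r-e,r+L]$. This is a state with $a=e$, and $\Delta$ drops by $O(1)$ at most.

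\smallskip
There are at most $2N$ moves. Summing the four estimates gives the stated bound on the total drop in $\Delta$.
\end{proof}

\section{Step 2: Long Lines}

Proposition~\ref{prop:step1} has an error term of order $\epsilon N^2$, so it cannot identify extremal families by itself. We now show that a lack of rank-one differences can be amplified until it outweighs that error.

\begin{definition}
A family $\cF\subseteq\LL(V,W)$ is \emph{$(h,M)$-sparse} if each $A\in\cF$ can be assigned a subspace $H(A)\le W$ of dimension at most $h$ such that every line contains at most $M$ points $A\in\cF$ for which its direction is not contained in $H(A)$.
\end{definition}

\begin{lem}\label{lem:dichotomy}
Let $n$ be large and $m\le n\le m+2$. Let $\cF\subseteq\F_q^{m\times n}$ avoid $r$, where $t:=m-r+1$ satisfies $200\le t\le0.3n$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $c(\cF)\le nt-8$;
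\item $c(\cF)\le nt+105$, and $\cF$ is $(r-2,q^{r+2})$-sparse.
\end{enumerate}
Then one of the following holds:
\begin{enumerate}
\item[(S)] for some $e\in\{1,2\}$, at least a quarter of $\cF$ is $(e,r-e)$-free;
\item[(C)] for some $1\le e\le t+1$, some family of $(m-e)\times(n-e)$ matrices avoids $r-e$ and has cost at most
\[
c(\cF)-\max\{e(t+n/20),\ e(n-t)-2n\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $K=2$ and $d=t+1$. Since $t\le0.3n$, a cost bound of the form
\begin{equation}\label{eq:enough}
c(\cF)-e(n-d)+n\cdot\mathbf 1_{e\ge3}+O(\sqrt n)
\end{equation}
implies the bound in (C). For $e\ge3$ this uses $e(n-2t-n/20)\ge1.05n$.

Assume that (S) and (C) both fail. By Corollary~\ref{cor:bad}, a random $d$-space contains a bad circuit at a random point with probability less than $1/100$. More than half of the points $A$ are neither $(1,r-1)$-free nor $(2,r-2)$-free. For each such $A$, fix
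\begin{itemize}
\item an $(r-1)$-space $I_1$ containing every thick $1$-space at $A$;
\item an $(r-2)$-space $I_2$ meeting every thick $2$-space at $A$ nontrivially;
\item a hyperplane $H_1$ of $I_1$, which in case (b) contains $H(A)\cap I_1$.
\end{itemize}
We have $r-2=m-d$ and $1/32-1/100>1/50$. By Lemma~\ref{lem:random}(iii), there is a $d$-space $D$ such that, for at least $|\cF|/50$ points $A$, we have $D\cap H_1=D\cap I_2=0$ and $D$ contains no bad circuit at $A$.

At such a point, the only possible circuit inside $D$ is $D\cap I_1$, which has dimension at most one. A random hyperplane of $D$ omits a given $1$-space with probability at least $1/2$. So there are a hyperplane $D'$ of $D$ and a set $\cF'$ of at least $|\cF|/100$ of these points such that $D'$ contains no circuit at any point of $\cF'$. The points of $\cF'$ then lie in distinct $D'$-fibers, so $|\cF'|\le q^{n(m-t)}$. This gives $c(\cF)>nt-7$, contradicting (a).

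Now assume (b). We record two bounds on $\cF'$.

First, every line with direction in $D$ contains at most $q^{r+2}$ points of $\cF'$. Indeed, if it contains at least two, then at each such point $A$ its direction is the circuit $D\cap I_1$. This space is not contained in $H_1$, so it is not contained in $H(A)$, and sparseness applies.

Second, for $\Phi\le D$ of dimension $e\ge2$, every $\Phi$-fiber contains at most $q^{\kappa_e}$ points of $\cF'$, where
\[
\kappa_e=n\quad(e\ge3),\qquad\kappa_2=r+O(\sqrt n).
\]
The first value holds because a $D$-fiber is a union of $q^n$ fibers of $D'$. For the second, $\Phi\cap I_2=0$ shows that $\Phi$ is not thick at any point of $\cF'$, and Lemma~\ref{lem:thick} applies with $M=q^{r+2}$.

There are $q^{n(m-t-1)}\le q^{112-n}|\cF'|$ fibers of $D$. By the Cauchy--Schwarz inequality, at least $q^{n-112}|\cF'|$ ordered pairs of points of $\cF'$ share a $D$-fiber. Each point has at most one circuit in $D$, so at most $q^{r+2}|\cF'|\le q^{n-197}|\cF'|$ of these pairs have a difference of rank at most one. Hence some $\Phi\le D$ of dimension $e\ge2$ is the column space of the difference for at least $q^{n-e(d-e)-O(\log n)}|\cF|$ pairs.

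A $\Phi$-fiber contains at most $q^{2\kappa_e}$ of these pairs, so Lemma~\ref{lem:contract} applies with $x=2\kappa_e-n+O(\log n)$. For $e\ge3$ the resulting cost has the form~\eqref{eq:enough}. For $e=2$ we have $r\le n-t+1$, so the cost is at most $c(\cF)-n+O(\sqrt n)$, while $2(t+n/20)\le0.7n$. In both cases (C) holds, a contradiction.
\end{proof}

\begin{prop}\label{prop:step2}
Let $N$ be large, $200\le t_1\le0.293N$, and $r_1=N-t_1+1$. Suppose $\cF\subseteq\F_q^{N\times N}$ avoids $r_1$ and $c(\cF)\le Nt_1+101$. Then $\cF$ and $\cF^\top$ are not both $(r_1-2,q^{r_1-1})$-sparse.
\end{prop}

\begin{proof}
Suppose they are. We construct a sequence of families starting from $\cF$. At each stage we have a family of $m\times n$ matrices, of cost $c$ and avoiding some $r$. Transpose so that $m\le n$, and put $t=m-r+1$ and
\[
\sigma=nt-c=\min\{n(m-r+1),\ m(n-r+1)\}-c .
\]
Apply Lemma~\ref{lem:dichotomy}. In case (C), pass to the family it provides. In case (S), use Lemma~\ref{lem:shift} to pass to a family of $m\times(n-e)$ matrices that avoids $r-e$ and has cost at most $c+3$. Stop as soon as $r<r_1-\eta N$, where $\eta>0$ is a small absolute constant. Until then we have $|m-n|\le2$, $n\ge(1-\eta)N$ and $200\le t\le0.3n$.

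A step of type (C) raises $\sigma$ by at least $en/20$. A step of type (S) raises $n(m-r+1)$ by at least $n/2$ and leaves $m(n-r+1)$ unchanged. Before the step, the second quantity exceeds the first by $(n-m)(r-1)$. So if $m<n$, such a step raises $\sigma$ by at least $n/2-3$. If $m=n$, it lowers $\sigma$ by at most $3$ and produces a non-square family.

We check that Lemma~\ref{lem:dichotomy} always applies. Hypothesis (b) holds at the first stage. If the first step has type (S), use the last part of Lemma~\ref{lem:shift}, taking for $H^*(A)$ the spaces witnessing the sparseness of $\cF^\top$, enlarged to dimension $r_1-2$. The transpose of the new family is then $(r_1-e-2,q^{r_1-1})$-sparse and has $t=t_1$, so (b) holds at the second stage too. At every other stage the previous paragraph gives $\sigma\ge8$, which is (a). It also shows that $\sigma=\Omega(\eta N^2)$ when we stop.

Next put $s=m-r$ and consider $\psi_s(r)-c$. Initially,
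\[
\psi_s(r)-s(r+s)=\frac{r^3}{4(r+s)}-s^2\ge\Big(\frac{0.707^3}{4}-0.293^2\Big)N^2>\frac{N^2}{500}.
\]
Before the last step, $r$ and $s$ have changed by at most $\eta N$, and $c$ has increased by at most $O(N)$. For small $\eta$ we therefore still have $\psi_s(r)\ge sm$ and $\psi_s(r)-c\ge N^2/1000$.

The last step lowers $\psi_s(r)-c$ by at most $O(N)$. This is clear for type (S). For type (C), the value of $s$ is unchanged, and by~\eqref{eq:slope} the value of $\psi_s(r)$ drops by at most $e(m-s)\le e(n-t+1)$. Meanwhile $c$ drops by at least $e(n-t)-2n$.

The final family thus has $m\ge N/2$, and its cost is below both $s(r+s)$ and $\psi_s(r)$ by $\Omega(N^2)$. Restricting it to a family of $m\times m$ matrices contradicts Proposition~\ref{prop:step1}.
\end{proof}

\section{Step 3: Finding the Umvirate}

In this section $m=n$ is large, $t\ge200$, $n\ge(2+\sqrt2+\varepsilon)t$, and $r=n-t+1$. Note that $t\le0.293n$. The family $\cF$ avoids $r$, and $c(\cF)\le nt+100$. The dual $t$-umvirates are the $W_0$-fibers with $\dim W_0=r-1$.

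\subsection{A Dense Cluster}

Call a line \emph{long in $\cC$} if it contains more than $q^{r-1}$ points of $\cC$. Suppose $\rank(A-B)<r$, and a line through $A$ with direction $\Phi\not\le\col(A-B)$ is long in $\cC$. Some point $A'\in\cC$ on this line has $\row(A'-A)\not\le\row(A-B)$. By~\eqref{eq:join},
\[
\col(A'-B)=\col(A-B)\oplus\Phi .
\]
We call the passage from $A$ to $A'$ a \emph{growth step}.

\begin{lem}\label{lem:far}
Let $\cU$ be a $W_0$-fiber with $\dim W_0=r-1$, and let $\cC\subseteq\cF\cap\cU$. Suppose that at each point of $\cC$ the directions of the lines long in $\cC$ span $W_0$. Then $\rank(A-B)>r$ for all $A\in\cC$ and $B\in\cF\setminus\cU$.
\end{lem}

\begin{proof}
Suppose $\rank(A-B)<r$. The space $\col(A-B)$ is not contained in $W_0$ and has dimension at most $\dim W_0$, so it does not contain $W_0$. A growth step is therefore available. Repeating this gives a difference of rank $r$ in $\cF$, a contradiction.
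\end{proof}

\begin{prop}\label{prop:cluster}
After transposing $\cF$ if necessary, there are $\cU$ and $\cC$ as in Lemma~\ref{lem:far} with $|\cC|\ge q^{-O(n)}|\cU|$.
\end{prop}

\begin{proof}
Delete points from $\cF$ one at a time. A point $A$ may be deleted if the directions of the lines through $A$ that are long in the current family span a space $H(A)$ of dimension at most $r-2$. The deleted points form an $(r-2,q^{r-1})$-sparse family. To see this, consider the first deleted point $A$ of a line whose direction is not in $H(A)$; at that moment the line had at most $q^{r-1}$ points left.

Run the same process separately on $\cF^\top$. By Proposition~\ref{prop:step2}, fewer than $|\cF|/2$ points are deleted in both processes. So we may assume that the set $\cK$ of survivors of the first process has $|\cK|\ge|\cF|/4$. For $A\in\cK$, let $W_0(A)$ be the span of the directions of the lines through $A$ that are long in $\cK$. Then $\dim W_0(A)\ge r-1$.

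Let $A,B\in\cK$ with $\rank(A-B)<r$, allowing $A=B$. Growth steps from $A$ lead to $A^*\in\cK$ with $\rank(A^*-B)=r-1$. No growth step is then possible at $B$, so $W_0(B)=\col(A^*-B)$. Thus $W_0(B)$ has dimension $r-1$ and contains $\col(A-B)$. Every long direction at $A$ either lies in $\col(A-B)$ or can be used for the first growth step, so it too lies in $W_0(B)$. Hence $W_0(A)=W_0(B)$.

It follows that $\rank(A-B)<r$ is an equivalence relation on $\cK$. Each class lies in a single $W_0$-fiber and satisfies the hypothesis of Lemma~\ref{lem:far}. It remains to find a large class.

Fix a $(t+1)$-space $D$, and let $A$ be uniform in $\cK$. There are at most $q^{102-n}|\cK|$ fibers of $D$. So the $D$-fiber of $A$ has fewer than $q^{n-x}$ points of $\cK$ with probability at most $q^{102-x}$. As $t+1<r$, all these points lie in the $(D\cap W_0(A))$-fiber of $A$.

Now choose $D$ at random. By Lemma~\ref{lem:random}(iii), applied to a hyperplane of $W_0(A)$, the space $D\cap W_0(A)$ is one-dimensional with probability at least $1/16$. On this event it is uniform in $W_0(A)$. Writing $\Lambda(A,w)$ for the line through $A$ with direction $\langle w\rangle$, we obtain
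\[
\E_{A\in\cK}\ \E_{0\ne w\in W_0(A)}\big[n-\log|\cK\cap\Lambda(A,w)|\big]=O(1).
\]
The same bound holds on some class $\cC$. For any basis $w_1,\dots,w_{r-1}$ of its space $W_0$, the entropy of a uniform $A\in\cC$ is at least the sum of the entropies of its rows, each conditioned on all the others. That is,
\[
\log|\cC|\ge\sum_{i=1}^{r-1}\E_{A\in\cC}\log|\cC\cap\Lambda(A,w_i)|.
\]
Averaging over bases gives $\log|\cC|\ge(r-1)(n-O(1))$, while $\log|\cU|=(r-1)n$.
\end{proof}

\subsection{Points Far from the Cluster}

Fix $\cU$ as in Proposition~\ref{prop:cluster}, a point $A_0\in\cF\cap\cU$, and a decomposition $W=W_0\oplus W_1$. Every matrix can be written uniquely as
\[
B=A_0+Q+T,\qquad Q\in\LL(V,W_0),\quad T\in\LL(V,W_1).
\]
Put $\ell=r-t$, and let
\[
p(z)=\prod_{i=1}^{\ell}\frac{z-q^{-i}}{1-q^{-i}}=\sum_{k=0}^{\ell}\alpha_kz^k .
\]
Let $X_k=\sum_{i=1}^ku_i\phi_i$, where $u_i\in W_0$ and $\phi_i\in V^*$, and let $Y\in\LL(W_1,W_0)$, with all choices independent and uniform. For $h:\cU\to\mathbb R$, define
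\[
Mh(B)=\sum_{k=0}^{\ell}\alpha_k\,\E\,h(A_0+Q+YT+X_k).
\]
The argument of $h$ differs from $B$ by $(YT-T)+X_k$, which has rank at most $t+\ell=r$. So $Mh(B)$ depends only on the values of $h$ at points $A$ with $\rank(A-B)\le r$.

Finally, put $\Gamma=(n-2t)^2-2t^2$. The assumption $n\ge(2+\sqrt2+\varepsilon)t$ gives $\Gamma=\Omega_\varepsilon(n^2)$. This is where the constant $2+\sqrt2$ comes from.

\begin{lem}\label{lem:spectral}
Let $h$ be the indicator function of $\mathcal S\subseteq\cU$. Then
\[
\sum_{B\in\F_q^{n\times n}}\Big(Mh(B)-\frac{|\mathcal S|}{|\cU|}\Big)^2\le16\,q^{-\Gamma}|\mathcal S|.
\]
\end{lem}

\begin{proof}
View $h$ as a function of $Q$. The characters of $\LL(V,W_0)$ are $\chi_Z(Q)=\chi(\operatorname{tr}ZQ)$ for $Z\in\LL(W_0,V)$, where $\chi$ is a fixed nontrivial additive character of $\F_q$. We have $\E\chi_Z(X_k)=q^{-k\rank Z}$ and $\E\chi_Z(YT)=\mathbf 1_{TZ=0}$. So for fixed $T$, the operator $M$ multiplies $\chi_Z$ by $\mathbf 1_{TZ=0}\,p(q^{-\rank Z})$.

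This multiplier equals $1$ for $Z=0$ and vanishes for $1\le\rank Z\le\ell$. If $\rank Z>\ell$, then $|p(q^{-\rank Z})|\le4q^{-\ell(\ell+1)/2}$, and at most $q^{t(n-\ell-1)}$ maps $T$ satisfy $TZ=0$. By Parseval's identity, the sum is at most
\[
16\,q^{t(n-\ell-1)-\ell(\ell+1)}|\mathcal S|.
\]
Since $\ell=n-2t+1$, the exponent is at most $-\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $\cU$ and $\cC$ from Proposition~\ref{prop:cluster}. By Lemma~\ref{lem:far}, $M\mathbf 1_{\cC}(B)=0$ for every $B\in\cF\setminus\cU$. Lemma~\ref{lem:spectral} gives
\[
|\cF\setminus\cU|\le16q^{-\Gamma}|\cU|^2/|\cC|\le q^{-\Gamma+O(n)}|\cF|.\qedhere
\]
\end{proof}

\subsection{Forbidden Intersection in $\GL(n,q)$}

Now assume $\cF\subseteq\GL(n,q)$, and let $\Omega=\cU\cap\GL(n,q)$. This is a dual $t$-umvirate of $\GL(n,q)$.

\begin{lem}\label{lem:omega}
For every $B\in\GL(n,q)$, we have $M\mathbf 1_\Omega(B)\ge1/4$.
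\end{lem}

\begin{proof}
Let $V_0=A_0^{-1}W_0$. A member of $\cU$ is invertible exactly when its restriction $V_0\to W_0$ is. Write $\omega_k=\prod_{i=1}^k(1-q^{-i})$, and put $S=(A_0+Q+YT)|_{V_0}$.

Let $0\ne v\in V_0$. If $Tv=0$, then $Sv=Bv\ne0$. Otherwise $Sv$ is uniform in $W_0$. So the expected number of nonzero vectors in $\ker S$ is at most $1$.

Let $V_k=V_0\cap\ker\phi_1\cap\dots\cap\ker\phi_k$, where $k\le\ell$. With probability at least $1-q^{-k}-q^{1-t}$, the map $S$ is injective on $V_k$ and $V_k$ has codimension $k$ in $V_0$. In that case $S+X_k|_{V_0}$ is a uniformly random extension of $S|_{V_k}$, so it is invertible with probability $\omega_k$. Therefore
\[
\big|\E\,\mathbf 1_\Omega(A_0+Q+YT+X_k)-\omega_{r-1}\big|\le2q^{-k}+q^{1-t}.
\]
The product formula for $p$ gives $\sum_k\alpha_k=1$ and $\sum_k|\alpha_k|\le10$, as well as
\[
\sum_k|\alpha_k|q^{-k}\le4\prod_{i=1}^\ell(q^{-1}+q^{-i})\le4(3/4)^{\ell-1}.
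\]
Hence $M\mathbf 1_\Omega(B)\ge\omega_{r-1}-10q^{1-t}-o(1)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The (dual) umvirates attain~\eqref{eq:bound}. By Theorem~\ref{thm:EKL}, we may assume $t\ge200$. Suppose $|\cF|$ is at least the right side of~\eqref{eq:bound}. Then $c(\cF)\le nt+2$, so the results of this section apply. Put
\[
\cG=\cF\setminus\Omega,\qquad\mathcal E=\Omega\setminus\cF .
\]
We have $|\mathcal E|\le|\cG|$ because $|\cF|\ge|\Omega|$, and $|\cG|=o(|\cU|)$ by the proof of Theorem~\ref{thm:stab}.

Starting from $\cF\cap\Omega$, repeatedly delete a point if, for at least half of the directions in $W_0$, the line through it is not long in the current family. Let $\cC'$ be what remains, and put $\mathcal E'=\Omega\setminus\cC'$. A hyperplane of $W_0$ contains fewer than half of the directions, so Lemma~\ref{lem:far} applies to $\cC'$.

Charge each deletion to the lines responsible for it. A line is charged at most $q^{r-1}$ times. A line through an invertible matrix contains at least $q^n/2$ invertible matrices, since $\det(A+w\phi)=(1+\phi(A^{-1}w))\det A$. So a charged line contains at least $q^n/4$ points of $\mathcal E'$, and each direction has at most $4q^{-n}|\mathcal E'|$ charged lines. The number of deletions is therefore at most $8q^{-t}|\mathcal E'|$. It follows that $|\mathcal E'|\le2|\mathcal E|$.

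For $B\in\cG$, Lemmas~\ref{lem:far} and~\ref{lem:omega} give
\[
M\mathbf 1_{\mathcal E'}(B)=M\mathbf 1_\Omega(B)\ge\tfrac14,
\]
whereas $|\mathcal E'|/|\cU|=o(1)$. By Lemma~\ref{lem:spectral},
\[
|\cG|\le400q^{-\Gamma}|\mathcal E'|\le800q^{-\Gamma}|\cG|.
\]
For large $n$ this forces $\cG=\emptyset$. Then $\mathcal E=\emptyset$ as well, so $\cF=\Omega$.
\end{proof}

\section{Constructions Beyond the Threshold}\label{sec:constr}

We keep the notation $r=n-t+1$. The constructions in~\cite{KLS} beat the umvirates for $t>n/2$; those below take effect earlier.

\subsubsection*{Two Umvirates}
When $2t>r$, most of an umvirate is far from most of a suitably placed dual umvirate, so we can take both.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k=\lceil(n-t+2)/2\rceil$. The hypotheses give $k\le\min\{t,n-t\}$. They also give $k<\max\{t,n-t\}$, since otherwise $k=t=n-t\le3$. Let $\cF$ consist of all matrices of either form
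\[
A=\begin{pmatrix}I_t&0\\A_1&A_2\end{pmatrix},\qquad B=\begin{pmatrix}I_t&B_1\\0&B_2\end{pmatrix},
\]
where $A_2$ and $B_2$ are invertible and $\rank A_1,\rank B_1\ge k$.

The difference of two matrices of the same form has a kernel of dimension at least $t$. For matrices of different forms,
\[
\rank(A-B)=\rank\begin{pmatrix}0&-B_1\\A_1&A_2-B_2\end{pmatrix}\ge\rank A_1+\rank B_1\ge n-t+2 .
\]
So $\cF$ is $(t-1)$-intersection-free.

A uniform $k\times(k+1)$ matrix has rank $k$ with probability $\prod_{i=2}^{k+1}(1-q^{-i})>1/2$. Hence each of the two disjoint parts of $\cF$ is more than half of a (dual) $t$-umvirate of $\GL(n,q)$.
\end{proof}

\subsubsection*{A Code in a Block}
For somewhat larger $t$, even the exponent in~\eqref{eq:bound} is wrong. Let $r\le2n/3$ and $k=n-\lfloor(r-1)/2\rfloor$, so that $k\ge r$. By Delsarte~\cite{Del}, there are $q^{k(k-r)}$ matrices of size $k\times k$ whose pairwise differences all have rank greater than $r$. Take all $n\times n$ matrices whose top-left block belongs to this code.

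Two members with different blocks differ by a matrix of rank greater than $r$. Two members with the same block differ by a matrix of rank at most $2(n-k)<r$. So the family avoids $r$, and its cost is $kr=(n^2-t^2)/2+O(n)$. By averaging, some translate has more than a quarter of its members in $\GL(n,q)$. For $t\ge(\sqrt2-1+\varepsilon)n$, this exceeds~\eqref{eq:bound} by a factor $q^{\Omega_\varepsilon(n^2)}$.

\subsubsection*{Pairs of Families}
Let $t\ge2$. Let $\cF$ and $\cG$ be the families of $n\times n$ matrices whose top-left $(r+1)\times(r+1)$ block is, respectively, zero and invertible. Every difference $A-B$ with $A\in\cF$ and $B\in\cG$ has rank greater than $r$, and
\[
|\cF||\cG|>\tfrac14q^{2n^2-(r+1)^2}.
\]
For $t\ge(2-\sqrt3+\varepsilon)n$ and large $n$, this exceeds $q^{2n(n-t)}$, the value attained by two copies of a $t$-umvirate.

\appendix
\section{Missing Proofs}\label{app}

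\begin{proof}[Proof of Lemma~\ref{lem:random}]
The probability in (i) is $\prod_{i<e}(q^d-q^i)/(q^m-q^i)\le q^{-e(m-d)}$. Part (ii) follows by summing (i) over the $1$-spaces in $I$.

For (iii), choose $d$ independent uniform vectors one at a time. When $i$ vectors remain to be chosen, the next one must avoid two subspaces of codimension at least $i$, namely the spans of the earlier vectors with $I$ and with $I'$. Enlarge both to codimension exactly $i$. Their intersection has codimension at most $2i$, so the probability of avoiding both is at least $(1-q^{-i})^2$. The product of these bounds exceeds $1/16$. Conditioning on the vectors being linearly independent can only increase the probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FG}]
Let $j_1,\dots,j_\ell<e$ include all the dimensions that occur. For each member $\Phi$, define a real function on subspaces by
\[
f_\Phi(\Psi)=\prod_{i=1}^\ell\big(|\Phi\cap\Psi|-q^{j_i}\big).
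\]
It is nonzero at $\Phi$ and vanishes at every other member, so these functions are linearly independent. Now $|\Phi\cap\Psi|=\sum_{v\in\Phi}\mathbf 1_{v\in\Psi}$, and $\mathbf 1_{0\in\Psi}=1$. So every $f_\Phi$ lies in the span of the $q^{m\ell}$ functions $\Psi\mapsto\mathbf 1_{v_1,\dots,v_\ell\in\Psi}$, where $v_1,\dots,v_\ell\in\F_q^m$.
\end{proof}

\end{document}
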